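\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uO}{\underline{\mathcal{O}}}
\newcommand{\ttB}{\mathtt{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pol}{Pol}
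\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[Morphisms between Verma objects in complex rank]{Morphisms between Verma objects for rational Cherednik algebras of complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space of morphisms $M_{c,\nu}(\mu)\to M_{c,\nu}(\tau)$ between Verma objects for the rational Cherednik algebra of type $A$ and complex rank $\nu\notin\bZ_+$. Entova Aizenbud determined the lines in the parameter plane along which this space is non-zero, assuming $|\mu|\neq|\tau|$.

We give a closed formula for its dimension at every point $(c,\nu)$, unless $c$ is a rational number with denominator between $2$ and $\max(|\mu|,|\tau|)$. For integer $c$ the formula produces morphisms which exist only at isolated points. For the excluded values of $c$, and $\nu$ outside an explicit discrete set, we identify the space with its classical counterpart. In particular, we complete the classification of lines.
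\end{abstract}
\maketitle

\section{Introduction}

Deligne's category $\uRep(S_\nu)$ \cite{D} gives a meaning to representations of the symmetric group when the rank $\nu$ is a complex number. Etingof \cite{E} used it to define representations of the rational Cherednik algebra of type $A$ in complex rank, and Entova Aizenbud \cite{EA} studied the resulting category $\uO_{c,\nu}$. This category has one Verma object $M_{c,\nu}(\tau)$ for each Young diagram $\tau$. The central problem of \cite{EA} is to describe the set
\[
\ttB_{\mu,\tau}=\{(c,\nu)\mid \Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))\neq0\}.
\]
As in \cite{EA}, the rank $\nu$ is always assumed to lie outside $\bZ_+=\{0,1,2,\dots\}$.

For $\mu\neq\tau$, the set $\ttB_{\mu,\tau}$ is contained in countably many curves. They are straight in the coordinates $(1/c,\nu)$, and we call them lines. The main theorem of \cite{EA} can be stated as follows (see Remark \ref{rmk:translation}).

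\begin{theorem*}[{\cite[Theorem 1]{EA}}]
Let $|\mu|\neq|\tau|$. Then $\ttB_{\mu,\tau}$ contains a line if and only if $\mu$ and $\tau$ differ in exactly one row. If this is row $i$, the lines contained in $\ttB_{\mu,\tau}$ are
\[
c(\nu-|\tau|-\mu_i+i)=r,
\]
where $r$ runs over the integers having the sign of $\mu_i-\tau_i$.
\end{theorem*}

This leaves open the case $|\mu|=|\tau|$, as well as the points of $\ttB_{\mu,\tau}$ which lie on none of its lines. Etingof observed in \cite{E} that phenomena at such special rational points are out of reach of interpolation from integer rank. We know of no later progress on either question.

\subsection{Summary of the results}

Write $\den(c)$ for the denominator of $c\in\bQ$. We call $c$ \emph{exceptional} for the pair $\mu,\tau$ if
\[
c\in\bQ\quad\text{and}\quad 2\leq\den(c)\leq\max(|\mu|,|\tau|).
\]
In particular, integers are never exceptional. Our main result treats all the other values of $c$, with no genericity assumption on $\nu$ and no restriction on the sizes.

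\begin{introtheorem}\label{thm:main}
Assume that $c$ is not exceptional for $\mu,\tau$. Then $\Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))$ has dimension at most one. It is non-zero if and only if both of the following hold:
\begin{enumerate}
\item $\mu_{i+1}\leq\tau_i$ and $\tau_{i+1}\leq\mu_i$ for all $i\geq1$;
\item for every $i$ with $\mu_i\neq\tau_i$, the two numbers
\[
c(\nu-|\tau|-\mu_i+i),\qquad c(\nu-|\mu|-\tau_i+i)
\]
are non-zero integers having the sign of $\mu_i-\tau_i$.
\end{enumerate}
\end{introtheorem}

For non-integer $c$, these conditions allow only one row to change, so there are no morphisms besides those of \cite{EA}. For integer $c$, any number of rows may change. For instance, if $c\in\bZ_{>0}$, $c\nu\in\bZ$ and $\nu>|\mu|+|\tau|$, then a non-zero morphism exists exactly when $\mu/\tau$ is a horizontal strip.

At exceptional values the classical algebra enters. Let $M_{c,k}(\tau)$ be the Verma module for the usual Cherednik algebra $H_c(k)$, where $k=|\tau|$. Put
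\[
d_c(\mu,\tau)=\dim\Hom_{H_c(k)}(M_{c,k}(\mu),M_{c,k}(\tau))\quad\text{if }|\mu|=|\tau|=k,
\]
and $d_c(\mu,\tau)=0$ if $|\mu|\neq|\tau|$. Call the point $(c,\nu)$ \emph{resonant} if $c\nu\in\bZ+c\bZ$.

\begin{introtheorem}\label{thm:classical}
For all $c,\nu,\mu,\tau$ we have $\dim\Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))\geq d_c(\mu,\tau)$. Equality holds in each of the following cases:
\begin{enumerate}
\item $(c,\nu)$ is not resonant;
\item $|\mu|=|\tau|=k$, and $\nu$ is not in the real interval $1<\nu<2k-1$.
\end{enumerate}
\end{introtheorem}

Together, these results remove the hypothesis $|\mu|\neq|\tau|$ from the theorem of \cite{EA}.

\begin{introcorollary}\label{cor:lines}
For $\mu\neq\tau$, the set $\ttB_{\mu,\tau}$ is the union of
\begin{enumerate}
\item the lines found in \cite{EA}, if $\mu$ and $\tau$ differ in exactly one row;
\item the lines $c=c_0$ for which $d_{c_0}(\mu,\tau)\neq0$;
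\item a countable set of resonant points with $c\in\bQ$ and $\den(c)\leq\max(|\mu|,|\tau|)$.
\end{enumerate}
\end{introcorollary}

\begin{example*}
The set $\ttB_{(1,1),(2)}$ consists of the lines $c=\frac12,\frac32,\frac52,\dots$ and of the infinitely many isolated points with $c\in\bZ_{>0}$, $c\nu\in\bZ$ and $1<\nu<2$. Indeed, Theorem \ref{thm:main} covers all $c\notin\frac12+\bZ$. A morphism has degree $2c$, so $c>0$, and for positive $c\in\frac12+\bZ$ there is the classical singular vector $(x_1-x_2)^{2c}$.
\end{example*}

The bound on denominators in Theorem \ref{thm:main} is sharp. For $e\geq2$, $c=1/e$, $\mu=(e-1,1)$ and $\tau=(e)$, the singular vectors $x_a-x_b$ give $d_c(\mu,\tau)\neq0$. So there is a morphism for every $\nu$, although condition (2) fails for generic $\nu$. More generally, Theorem \ref{thm:classical} shows that a formula valid for all $c$ would have to compute the numbers $d_c(\mu,\tau)$, for which we know of no general formula.

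Even granting these numbers, our description of $\ttB_{\mu,\tau}$ is not complete. We do not determine the morphisms at resonant points with exceptional $c$, except as in Theorem \ref{thm:classical}(2). For a fixed exceptional $c$, the remaining values of $\nu$ lie in an arithmetic progression, and they are finite in number if $|\mu|=|\tau|$.

Several of our tools are known in integer rank. The symmetry $c\mapsto-c$ goes back to \cite{GGOR}. Extracting leading terms of a singular vector is a form of the parabolic degeneration of \cite{GGJL}. The lower bound in Theorem \ref{thm:classical} rests on a version of the row removal theorems of \cite{FL,LM}. The differential equation of Section \ref{sec:integer} is the classical hypergeometric one (see \cite{BH}). For non-integer $c$, the existence part of Theorem \ref{thm:main} is the theorem of \cite{EA}.

\subsection{Structure of the paper}

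Section \ref{sec:notation} fixes notation, and Section \ref{sec:classical} collects facts about $H_c(n)$. In Section \ref{sec:deligne} we describe a morphism of Verma objects by a sequence of polynomials in finitely many variables. In Section \ref{sec:necessary} we use leading terms to prove Theorem \ref{thm:classical}, and Theorem \ref{thm:main} for $c\notin\bZ$. In Section \ref{sec:integer} we treat integer $c$, by reducing the problem to one about oriented graphs.

\section{Notation and conventions}\label{sec:notation}

\subsection{Young diagrams}

The base field is $\bC$. We write $S^\lambda$ for the irreducible representation of $S_{|\lambda|}$ attached to $\lambda$, and $\ct(\lambda)$ for the sum of the contents of its boxes. For a Young diagram $\tau$ put
\[
b_0(\tau)=\nu-|\tau|,\qquad b_i(\tau)=\tau_i-i\quad(i\geq1).
\]
The integers $b_i(\tau)$, $i\geq1$, are the \emph{beads} of $\tau$, and the other integers are its \emph{holes}. The hook lengths of $\tau$ are the positive differences between a bead and a hole. Every hole is at least $-|\tau|$. Since $\nu\notin\bZ_+$, it follows that
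\begin{equation}\label{eq:nothole}
b_0(\tau)\text{ is never a hole of }\tau.
\end{equation}

For a pair $\mu,\tau$ we abbreviate $b_i=b_i(\tau)$, $b_i'=b_i(\mu)$, $P=b_0$ and $P'=b_0'$. The conditions of Theorem \ref{thm:main} then read:
\begin{itemize}
\item[(C1)] $b'_{i+1}<b_i$ and $b_{i+1}<b_i'$ for all $i\geq1$;
\item[(C2)] if $i\geq1$ and $b_i'\neq b_i$, then $c(P-b_i')$ and $c(P'-b_i)$ are non-zero integers having the sign of $b_i'-b_i$.
\end{itemize}
They are invariant under $(c,\mu,\tau)\mapsto(-c,\tau,\mu)$.

Let $C_\nu(\tau)$ be the polynomial in $\nu$ which equals $\ct(\nu-|\tau|,\tau_1,\tau_2,\dots)$ for large integers $\nu$. Summing contents row by row gives $C_\nu(\tau)-C_\nu(\mu)=\frac12\sum_{i\geq0}(b_i^2-b_i'^2)$. If $\mu$ is obtained from $\tau$ by moving one bead $y$ to a hole $t$, then
\begin{equation}\label{eq:onebead}
|\mu|-|\tau|=t-y,\qquad P'-y=P-t,\qquad C_\nu(\tau)-C_\nu(\mu)=(P-t)(t-y).
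\end{equation}

\begin{remark}\label{rmk:translation}
The set $C_\tau$ of \cite{EA} consists of the numbers $s=|\tau|+t$ with $t$ a hole of $\tau$. The diagram $\Gamma(\tau,s,1)$, respectively $\Gamma(\tau,s,-1)$, is obtained by moving to $t$ the nearest bead below, respectively above, $t$. These are exactly the diagrams $\mu$ differing from $\tau$ in one row $i$, and $t=b_i'$. By \eqref{eq:onebead}, the degree $m$ of \cite{EA} equals $c(P-t)(|\mu|-|\tau|)$.
\end{remark}

\subsection{Horizontal strips}

Let $\Lambda(\tau)$ be the set of Young diagrams $\lambda$ such that $\lambda/\tau$ is a horizontal strip. We give $\lambda$ the coordinates $\ell_i=\lambda_i-i+1$, $i\geq1$. Then $\Lambda(\tau)$ is the product of integer intervals
\[
b_1<\ell_1,\qquad b_i<\ell_i\leq b_{i-1}\quad(i\geq2).
\]
We regard it as a connected graph, joining $\lambda$ to $\lambda'$ when $\lambda'$ is obtained by adding one box to $\lambda$. The \emph{content} of this edge is the content of the box. It equals $\ell_i$ if the box is in row $i$, and it is always a hole of $\tau$.

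\section{Classical Cherednik algebra of type A}\label{sec:classical}

\subsection{Singular vectors}

Let $U,U'$ be representations of $S_n$. A morphism between the Verma modules with lowest weights $U$ and $U'$ is the same as an $S_n$-equivariant polynomial map $f\colon\bC^n\to\Hom(U,U')$ satisfying the Knizhnik--Zamolodchikov equations
\begin{equation}\label{eq:KZ}
\partial_af=c\sum_{b\neq a}\frac{[s_{ab},f]}{x_a-x_b}\qquad\text{for all }a.
\end{equation}
Here $s_{ab}$ is a transposition, and $[s,f]=s|_{U'}\,f-f\,s|_U$. Indeed, \eqref{eq:KZ} says that the Dunkl operators kill $f(U)$. Summing over $a$ shows that $f$ is translation invariant, so it does not matter whether the algebra is built on the permutation representation or on the reflection representation.

The category $\mathcal O$ for $H_c(n)$ is semisimple whenever the Hecke algebra of $S_n$ at $e^{2\pi ic}$ is semisimple \cite{BEG,GGOR}. By the criterion of \cite{DJ}, this gives the following.

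\begin{proposition}\label{prop:ss}
Unless $c\in\bQ$ and $2\leq\den(c)\leq n$, every equivariant polynomial solution of \eqref{eq:KZ} is constant.
\end{proposition}

\subsection{Row removal}

\begin{proposition}\label{prop:row}
Let $c>0$ and $|\mu|=|\tau|=k$. Put $\tilde\mu=(n-k,\mu_1,\mu_2,\dots)$, and define $\tilde\tau$ likewise. Then $d_c(\tilde\mu,\tilde\tau)=d_c(\mu,\tau)$ for $n\gg0$.
\end{proposition}

\begin{proof}
We use the functors $\Ind$ and $\Res$ of \cite{BE} for $S_{n-k}\times S_k\subset S_n$. They are exact, biadjoint, and compatible with duality \cite{BE,Lo,Sh}. The functor $\Res$ preserves Verma filtrations \cite{Sh}, and hence so does $\Ind$. The multiplicities are those of induction and restriction for the groups \cite[Proposition 3.14]{BE}. Recall also that $\Hom$ and $\Ext^1$ from one Verma module to another vanish if the lowest weight of the first has larger content than that of the second \cite{GGOR}.

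Write $M(\lambda)$ for the Verma modules, $T$ for the Verma module of the trivial representation of $S_{n-k}$, and $N=T\boxtimes M(\mu)$. The module $\Ind N$ has $M(\tilde\mu)$ once in its filtration. The other factors $M(\lambda)$ have $\lambda_1>n-k$, so $\ct(\lambda)>\ct(\tilde\tau)$ for $n\gg0$. The module $\Res M(\tilde\tau)$ has $T\boxtimes M(\tau)$ once in its filtration. The other factors $M(\alpha)\boxtimes M(\beta)$ have $\alpha\neq(n-k)$, so their content is smaller than that of $N$ for $n\gg0$. Therefore
\[
\Hom(M(\tilde\mu),M(\tilde\tau))=\Hom(\Ind N,M(\tilde\tau))=\Hom(N,\Res M(\tilde\tau))=\Hom(N,T\boxtimes M(\tau)),
\]
and the last space is $\Hom(M(\mu),M(\tau))$.
\end{proof}

\section{Morphisms in complex rank as polynomial solutions}\label{sec:deligne}

\subsection{The category $\uRep(S_\nu)$}

Let $\fh$ be the generating object of the semisimple category $\uRep(S_\nu)$, and let $X_\tau$ be its simple objects. All objects are self-dual. There are tensor functors
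\[
\Res_n\colon\uRep(S_\nu)\to\mathrm{Rep}(S_n)\boxtimes\uRep(S_{\nu-n}),\qquad \fh\mapsto\bC^n\oplus\fh,
\]
and $\nu-n$ is again outside $\bZ_+$.

Morphisms between tensor powers of $\fh$ have bases indexed by set partitions. In these bases composition and restriction are polynomial in $\nu$, and for large integer $\nu$ one recovers the classical spaces. The idempotents defining the $X_\tau$ are rational in $\nu$, with poles only in $\bZ_+$ (see \cite{D,CO}). Consequently branching rules, and identities which are linear in an arbitrary morphism, pass from large integer $\nu$ to all $\nu\notin\bZ_+$. We therefore write formulas using variables $x_a$ and transpositions $s_{ab}$, as in integer rank. We need three facts.

\begin{itemize}
\item[(F1)] The object $\Res_1X_\tau$ is the sum of one copy of $X_\tau$, indexed by $i=0$, and of the objects obtained by removing a corner box from a row $i\geq1$. Passing to the $i$-th summand, and to rank $\nu-1$, lowers $b_i(\tau)$ by one and fixes the other $b_j(\tau)$, $j\geq0$. The operator $J=\sum_{b\neq1}s_{1b}$ acts on this summand by $b_i(\tau)-1$.

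\item[(F2)] The $S_n$-module $V_n(\tau)=\Hom_{\uRep(S_{\nu-n})}(\triv,\Res_nX_\tau)$ is the sum of the $S^\lambda$ with $\lambda\in\Lambda(\tau)$ and $|\lambda|=n$, each occurring once. In particular, $V_n(\tau)\neq0$ for $n\geq|\tau|$.

\item[(F3)] Put $\Pol(X,X')=\Hom(X,S\fh\otimes X')$. For a partition $\alpha$ with $j$ parts, the coefficient of $x_1^{\alpha_1}\cdots x_j^{\alpha_j}$ in $\phi\in\Pol(X,X')$ is a morphism $\Res_jX\to\Res_jX'$ in $\uRep(S_{\nu-j})$, invariant under the stabilizer of $\alpha$ in $S_j$. These coefficients identify $\Pol(X,X')$ with the direct sum, over all $\alpha$, of the spaces of such invariant morphisms.
\end{itemize}
The last fact is Frobenius reciprocity. For tensor powers of $\fh$ it is a bijection between the bases indexed by orbits, so it holds for every $\nu$.

\subsection{The Knizhnik--Zamolodchikov equations}

The action of $y$ on a Verma object interpolates the Dunkl operators. By the universal property of Verma objects, $\Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))$ is therefore the space
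\[
\Sol_{c,\nu}(\mu,\tau)\subset\Pol(X_\mu,X_\tau)
\]
of solutions of \eqref{eq:KZ}. Multiplying by $x_a$ and summing shows that every solution is homogeneous of degree
\begin{equation}\label{eq:degree}
m=c\,(C_\nu(\tau)-C_\nu(\mu)).
\end{equation}
So $\Sol_{c,\nu}(\tau,\tau)=\bC$, while for $\mu\neq\tau$ a non-zero solution has $m>0$. The $s_{ab}$ are self-adjoint, so transposing \eqref{eq:KZ} gives an isomorphism
\begin{equation}\label{eq:transpose}
\Sol_{c,\nu}(\mu,\tau)\cong\Sol_{-c,\nu}(\tau,\mu).
\end{equation}

For $\phi\in\Pol(X_\mu,X_\tau)$, set $x_b=1$ for all $b>n$ and take invariants of $S_{\nu-n}$. This gives an equivariant polynomial map
\[
\phi^{(n)}\colon\bC^n\to\Hom(V_n(\mu),V_n(\tau)).
\]
By (F2) and (F3), an element of $\Pol$ vanishes if all these restrictions vanish.

Let $p_n$ be the natural projection of $V_n$ onto its subspace $V_{n-1}$, and put $p_a=s_{an}p_ns_{an}$ for $a<n$. By (F1), the operator $Y_n=\sum_{b>n}s_{nb}$ acts by $\nu-n$ on $V_{n-1}$ and by $-1$ on $\ker p_n$. Thus
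\[
Y_a:=\sum_{b>n}s_{ab}=\kappa p_a-1,\qquad\text{where }\kappa=\nu-n+1\neq0.
\]
If $\phi$ is a solution, then $f=\phi^{(n)}$ satisfies
\begin{equation}\label{eq:KZn}
\partial_af=c\sum_{b\leq n,\ b\neq a}\frac{[s_{ab},f]}{x_a-x_b}+c\kappa\,\frac{[p_a,f]}{x_a-1},\qquad1\leq a\leq n.
\end{equation}

Let $f$ be any equivariant polynomial solution of \eqref{eq:KZn}. Taking the residue at $x_n=1$ shows that $f|_{x_n=1}$ commutes with $p_n$. We write $rf$ for its restriction to $V_{n-1}$. It solves \eqref{eq:KZn} for $n-1$, because $s_{an}+Y_a$ restricts to the operator $Y_a$ of $V_{n-1}$. Clearly $r\phi^{(n)}=\phi^{(n-1)}$.

\begin{lemma}\label{lem:constant}
If $c$ and $n$ are as in Proposition \ref{prop:ss}, an equivariant formal power series solution of \eqref{eq:KZn} is determined by its constant term.
\end{lemma}

\begin{proof}
The last term of \eqref{eq:KZn} is regular at the origin. Hence the lowest homogeneous part of a non-zero solution solves \eqref{eq:KZ}, and must have degree zero.
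\end{proof}

\subsection{Multiplicity spaces}\label{ssec:W}

Fix embeddings $S^\lambda\to S^{\lambda'}$ whenever $\lambda'$ is $\lambda$ with one box added. For each $\tau$, choose also embeddings $S^\lambda\to V_{|\lambda|}(\tau)$, $\lambda\in\Lambda(\tau)$. A family of $S_n$-maps $g_n\colon V_n(\mu)\to V_n(\tau)$ is then given by scalars $g_\lambda$. We put $g_\lambda=0$ for $\lambda\notin\Lambda(\mu)\cap\Lambda(\tau)$.

Let $|\lambda|=n-1$ and
\[
W=W^\tau_\lambda=\Hom_{S_{n-1}}(S^\lambda,V_n(\tau)).
\]
This space has a basis $e_{\lambda'}$, indexed by the $\lambda'\in\Lambda(\tau)$ obtained by adding a box to $\lambda$. The operator $L=\sum_{b<n}s_{bn}$ acts on $e_{\lambda'}$ by the content of that box. The operator $p=p_n$ also acts on $W$, and is zero if $\lambda\notin\Lambda(\tau)$. If $\lambda\in\Lambda(\tau)$, the image of $p$ is spanned by the chosen embedding $v\colon S^\lambda\to V_{n-1}(\tau)$. In this case write
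\[
p\,e_{\lambda'}=w(\lambda,\lambda')\,v,\qquad v=\sum_{\lambda'}v(\lambda,\lambda')\,e_{\lambda'},\qquad I=\{1\}\cup\{i\geq2\mid\ell_i<b_{i-1}\}.
\]

\begin{lemma}\label{lem:W}
Let $\lambda\in\Lambda(\tau)$. The eigenvalues of $L$ on $W$ are the $\ell_i$ with $i\in I$, and those of $L+\kappa p$ are the $b_{i-1}$ with $i\in I$. All the numbers $w(\lambda,\lambda')$ and $v(\lambda,\lambda')$ are non-zero.
\end{lemma}

\begin{proof}
Adding a box in row $i$ keeps $\lambda$ in $\Lambda(\tau)$ exactly when $i\in I$. This gives the eigenvalues of $L$. The operator $L+\kappa p-1=L+Y_n$ is the operator $J$ of (F1), for the point $n$ instead of $1$. By (F2) in rank $\nu-1$, the $j$-th summand in (F1) contributes one dimension to $W$ if $j+1\in I$, and nothing otherwise. This gives the eigenvalues of $L+\kappa p$. Since $p$ has rank one, comparing characteristic polynomials yields
\[
\prod_{i\in I}\frac{u-b_{i-1}}{u-\ell_i}=1-\kappa\sum_{\lambda'}\frac{w(\lambda,\lambda')\,v(\lambda,\lambda')}{u-\ct(\lambda'/\lambda)}.
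\]
Each $\ell_i$ with $i\in I$ is a hole of $\tau$. By \eqref{eq:nothole} it differs from all $b_j$, $j\geq0$, so no residue vanishes.
\end{proof}

\begin{lemma}\label{lem:gauge}
The embeddings can be chosen so that $w^\tau(\lambda,\lambda')=w^\mu(\lambda,\lambda')$ for all edges of $\Lambda(\mu)\cap\Lambda(\tau)$.
\end{lemma}

\begin{proof}
Consider a square $\lambda\subset\lambda^1,\lambda^2\subset\lambda''$ in $\Lambda(\tau)$, with $|\lambda''|=n$. The projection $V_n\to V_{n-2}$ is invariant under $s_{n-1,n}$. It therefore gives an $s_{n-1,n}$-invariant functional on the plane $\Hom_{S_{n-2}}(S^\lambda,S^{\lambda''})$. The values of this functional on the two basis vectors are $w(\lambda,\lambda^j)w(\lambda^j,\lambda'')$, $j=1,2$.

By Young's seminormal form, $s_{n-1,n}$ has eigenvalues $1$ and $-1$ on this plane. So the ratio of the two values does not depend on $\tau$. Hence $w^\tau/w^\mu$ is a multiplicative cocycle on $\Lambda(\mu)\cap\Lambda(\tau)$. This set is a product of intervals, so the cocycle can be removed by rescaling the embeddings.
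\end{proof}

\subsection{Reconstruction of a morphism}

\begin{proposition}\label{prop:reconstruct}
Let $(f_n)_{n\geq n_0}$ be equivariant polynomial solutions of \eqref{eq:KZn}, not all zero, such that $rf_n=f_{n-1}$ for $n>n_0$. Then $\Sol_{c,\nu}(\mu,\tau)\neq0$.
\end{proposition}

\begin{proof}
We first show that a family of $S_n$-maps $g_n\colon V_n(\mu)\to V_n(\tau)$, which commute with $p_n$ and restrict to each other, comes from a unique morphism $X_\mu\to X_\tau$. The assumption means that
\[
w^\tau g_{\lambda'}=g_\lambda w^\mu,\qquad g_{\lambda'}v^\mu=v^\tau g_\lambda
\]
for all $\lambda,\lambda'$, where the coefficients of a missing edge are zero. By Lemma \ref{lem:W}, the set $\{\lambda\mid g_\lambda\neq0\}$ is closed under passing to neighbours in either of the graphs $\Lambda(\mu)$, $\Lambda(\tau)$. If it is non-empty, it equals both graphs, and $\mu=\tau$. Applying this to $g-g_\tau\cdot\mathrm{id}$ shows that $g$ is a scalar. By semisimplicity, the same statement holds for arbitrary objects in place of $X_\mu,X_\tau$.

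Now extend $(f_n)$ to all $n\geq0$ using $r$. Translate all variables by $1$, so that the suppressed variables are set to $0$. The equations become homogeneous, so we may assume that all $f_n$ are homogeneous of the same degree $m$.

Let $\alpha$ be a partition of $m$ with $j$ parts. The coefficients of $x_1^{\alpha_1}\cdots x_j^{\alpha_j}$ in the $f_n$, $n\geq j$, form a family as in the first paragraph, for the objects $\Res_jX_\mu$ and $\Res_jX_\tau$ of $\uRep(S_{\nu-j})$. They come from a unique morphism, which by uniqueness is invariant under the stabilizer of $\alpha$. By (F3), these morphisms are the coefficients of an element $\phi\in\Pol(X_\mu,X_\tau)$ whose restrictions are the $f_n$. All restrictions of the difference of the two sides of \eqref{eq:KZ} vanish, so $\phi$ is a non-zero solution.
\end{proof}

\section{Morphisms between Verma objects: necessary conditions}\label{sec:necessary}

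\subsection{Leading terms}

A \emph{step of type $(i,j)$} replaces $(\nu,\tau,\mu)$ by $(\nu-1,\tau^1,\mu^1)$, where $X_{\tau^1}$ is the $i$-th summand of $\Res_1X_\tau$ and $X_{\mu^1}$ is the $j$-th summand of $\Res_1X_\mu$. It lowers $b_i$ and $b_j'$ by one. We call the step \emph{admissible} if
\begin{equation}\label{eq:admissible}
c(b_i-b_j')\in\bZ_{>0}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $0\neq\phi\in\Sol_{c,\nu}(\mu,\tau)$. There is a chain of admissible steps which ends at the first moment when the two diagrams are equal, and along which the space of solutions stays non-zero. It can be chosen so that, if none of its steps has $j=0$, then $\phi^{(|\mu|)}\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ has positive degree, and write $\Res_1\phi=x_1^d\phi_1+(\text{lower powers of }x_1)$ with $\phi_1\neq0$. By (F3), $d>0$. Expand \eqref{eq:KZ} in decreasing powers of $x_1$. The equations with $a>1$ show that $\phi_1$ is a solution in rank $\nu-1$. The equation with $a=1$ gives $d\,\phi_1=c[J,\phi_1]$. By (F1), any non-zero component of $\phi_1$ is a solution for a pair obtained by a step with $c(b_i-b_j')=d$.

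Repeat until the degree is zero, which happens after $N$ steps, say. The two diagrams are then equal to some $\eta$. The coefficient in $\phi$ of some monomial in $x_1,\dots,x_N$ has a non-zero component $X_\eta\to X_\eta$. By (F2) and translation invariance, $\phi^{(n)}\neq0$ for $n=N+|\eta|$. If no step has $j=0$, each step removes a box from $\mu$, and $N+|\eta|=|\mu|$.
\end{proof}

\subsection{Comparison with the classical algebra}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
We may assume $\mu\neq\tau$. For the lower bound, suppose that $d_c(\mu,\tau)\neq0$. Then the degree $m=c(\ct(\tau)-\ct(\mu))$ is a positive integer, so $c\in\bQ$. By \eqref{eq:transpose} and its classical version we may assume $c>0$. The degree $m$ does not depend on $\nu$. So $\Sol_{c,\nu}(\mu,\tau)$ is the kernel of a matrix whose entries are rational in $\nu$ and regular outside $\bZ_+$. At large integers $\nu$ this kernel has dimension $d_c(\mu,\tau)$, by Proposition \ref{prop:row}. This is therefore the generic dimension, and the dimension can only be larger at special points.

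For the upper bound, take $\phi\neq0$ and a chain as in Lemma \ref{lem:chain}. It is enough to show that $|\mu|=|\tau|$ and that no step has $j=0$. Indeed, the map $\phi\mapsto\phi^{(k)}$, $k=|\tau|$, is then injective. Moreover $V_k(\mu)=S^\mu$, $V_k(\tau)=S^\tau$ and $p_a=0$, so $\phi^{(k)}$ is a classical morphism.

(1) At a non-resonant point, \eqref{eq:admissible} excludes the steps in which exactly one of $i,j$ is zero. The other steps preserve $|\mu|-|\tau|=P-P'$. This difference is zero at the end of the chain, hence throughout. So steps of type $(0,0)$ are not admissible either.

(2) By (1) we may assume that the point is resonant. By \eqref{eq:degree}, $c$ is rational, and hence so is $\nu$. We may again assume $c>0$. Initially $P=P'=\nu-k$, and neither number ever increases.

Suppose that some step has $j=0$, and consider the first one. Just before it, $P\leq P'=\nu-k$. So \eqref{eq:admissible} forces $i\geq1$ and $\nu-k<b_i\leq k-1$. This step increases $P-P'$, and no earlier step has done so. Since $P-P'$ is zero at both ends of the chain, some step must decrease it. Such a step has type $(0,j)$ with $j\geq1$, and for it $\nu-k\geq P>b_j'\geq1-k$. Thus $1<\nu<2k-1$, contrary to our assumption.
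\end{proof}

\subsection{Non-integer values of $c$}

\begin{proof}[Proof of Theorem \ref{thm:main} for $c\notin\bZ$]
Put $e=\den(c)$ if $c\in\bQ$, and $e=\infty$ otherwise. By assumption $e>\max(|\mu|,|\tau|)$, and this inequality persists along any chain. Write $u\equiv u'$ if $c(u-u')\in\bZ$. Let $\mu\neq\tau$.

\emph{Sufficiency.} Suppose that (C2) holds and that two rows $i<j$ change. Then $b_i\equiv b_j$ and $b_i'\equiv b_j'$. Row $j$ is non-empty in one of the two diagrams, say in $\lambda$, and then $0<b_i(\lambda)-b_j(\lambda)<|\lambda|<e$. This is a contradiction. So only one row changes, and the theorem of \cite{EA} provides a non-zero morphism.

\emph{Necessity.} Let $\phi\neq0$ be a solution. Consider the finite sum $\sum_{i\geq0}([b_i]-[b_i'])$ in the free abelian group on the classes of $\equiv$. An admissible step does not change it. It vanishes at the end of a chain, and so it vanishes.

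Neither diagram has a hook of length $e$. Hence, within a class of integers, the beads of either diagram lie below its holes. If $P\equiv P'$, we would get $\mu=\tau$. Thus $P\not\equiv P'$, and $\mu$ is obtained from $\tau$ by moving the largest bead $y\equiv P'$ to a hole $t\equiv P$. The same description applies to each pair of distinct diagrams in the chain. In particular, their sizes differ.

By \eqref{eq:transpose} we may assume $|\mu|>|\tau|$, that is, $t>y$. By \eqref{eq:onebead} and \eqref{eq:degree}, $c(P-t)$ is then a positive integer. We claim that the first step does not have $j=0$. Type $(0,0)$ is excluded because $P\not\equiv P'$. For type $(i,0)$ with $i\geq1$, we have $b_i\equiv y$, and $b_i-1$ is a hole. If $b_i\neq y$, then $y-(b_i-1)>e$ would be a hook length of $\tau$, which is impossible. If $b_i=y$, then $c(b_i-P')=-c(P-t)<0$, so the step is not admissible. This proves the claim.

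After the first step, either the diagrams are equal, or the first is still larger and the claim applies again. So no step has $j=0$, and $\phi^{(n)}\neq0$ for $n=|\mu|$. Since $n<e$, Lemma \ref{lem:constant} shows that $\phi\mapsto\phi^{(n)}(0)$ embeds $\Sol_{c,\nu}(\mu,\tau)$ into $\Hom_{S_n}(S^\mu,V_n(\tau))$. By (F2), the dimension is at most one, and $\mu\in\Lambda(\tau)$.

Thus (C1) holds. If $y=b_i$, then $b_i'$ is a hole of $\tau$, so $b_i'=t$ and only row $i$ changes. Finally $c(P-b_i')=c(P'-b_i)=c(P-t)\in\bZ_{>0}$, which is (C2).
\end{proof}

\section{Morphisms between Verma objects: integer values of $c$}\label{sec:integer}

If $c=0$, then $\Sol_{c,\nu}(\mu,\tau)=0$ for $\mu\neq\tau$, by \eqref{eq:degree}. The same holds if $c\in\bZ$ and $c\nu\notin\bZ$, by Theorem \ref{thm:classical}(1) and Proposition \ref{prop:ss}. In both cases (C2) fails for $\mu\neq\tau$, so Theorem \ref{thm:main} holds.

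We therefore fix a non-zero integer $c_0$ with $c_0\nu\in\bZ$. In particular, $\nu$ is rational. Proposition \ref{prop:ss} and Lemma \ref{lem:constant} apply to $c_0$ for every $n$. Below, $c$ is an auxiliary real variable close to $c_0$, while $\nu$ stays fixed.

\subsection{Formal solutions}

\begin{lemma}\label{lem:F}
There is an equivariant formal power series $F=F^\tau(x_1,\dots,x_n)$ with values in $\End V_n(\tau)$, such that $F(0)=1$ and
\begin{equation}\label{eq:F}
\partial_aF=c\sum_{b\leq n,\ b\neq a}\frac{[s_{ab},F]}{x_a-x_b}+c\kappa\,\frac{p_aF}{x_a-1}.
\end{equation}
Its coefficients are rational functions of $c$, regular at $c_0$.
\end{lemma}

\begin{proof}
Write \eqref{eq:F} as $\nabla F=0$. The connection $\nabla$ is flat, because the $s_{ab}$ and $Y_a$ satisfy the infinitesimal braid relations. Let $\Omega=\sum_{a<b\leq n}s_{ab}$. Contracting with the Euler vector field gives equations for the homogeneous parts $F_k$, which express $(k-c\ad\Omega)F_k$ through $F_0,\dots,F_{k-1}$. Since $\ad\Omega$ has integer eigenvalues, they have a unique solution for irrational $c$. This solution is equivariant, and its coefficients are rational in $c$.

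The one-form $\nabla F$ has power series coefficients, by equivariance. It is $\nabla$-closed and vanishes on the Euler field. By Cartan's formula, its lowest homogeneous part is killed by $k-c\ad\Omega$ for some $k\geq1$. Hence $\nabla F=0$.

Finally, suppose that $F_k$ is the first term with a pole at $c_0$. Its leading polar coefficient is an equivariant solution of \eqref{eq:KZ} at $c_0$, of degree $k>0$. This contradicts Proposition \ref{prop:ss}.
\end{proof}

At $c=c_0$, for an $S_n$-map $g_n\colon V_n(\mu)\to V_n(\tau)$, put
\begin{equation}\label{eq:fn}
f_n=F^\tau g_n(F^\mu)^{-1}.
\end{equation}
This is an equivariant formal solution of \eqref{eq:KZn}. By Lemma \ref{lem:constant}, it is the only one with constant term $g_n$. We need to decide when it is a polynomial.

\begin{lemma}\label{lem:line}
If $f_n(0,\dots,0,z)$ is a polynomial in $z$, then $f_n$ is a polynomial.
\end{lemma}

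\begin{proof}
Let $d$ be a bound for the degree of $f_n(0,\dots,0,z)$. Write $f_n=\sum_jh_j$, where $h_j$ is homogeneous of degree $j$ in $x_1,\dots,x_{n-1}$, with coefficients in $\bC[[z]]$, $z=x_n$. Let $D$ be the operator whose kernel is defined by \eqref{eq:KZ} for $S_{n-1}$. Expand the equations \eqref{eq:KZn} with $a<n$ in powers of $x_1,\dots,x_{n-1}$. They express $Dh_j$ linearly through $h_0,\dots,h_{j-1}$, with coefficients involving only non-positive powers of $z$.

The operator $D$ does not involve $z$, and it is injective on equivariant polynomials of degree $j>0$, by Proposition \ref{prop:ss}. By induction, every $h_j$ has degree at most $d$ in $z$. By equivariance, $f_n$ has degree at most $d$ in each variable.
\end{proof}

\subsection{The hypergeometric equation}

In this subsection we assume $c_0\kappa<0$. Fix $\lambda$ with $|\lambda|=n-1$, and use the notation of Subsection \ref{ssec:W}. The series $F(z)=F(0,\dots,0,z)$ commutes with $S_{n-1}$, so it acts on $W$. By \eqref{eq:F}, the matrix $\Psi(z)=F(z)z^{cL}$ is a fundamental solution, on $0<z<1$, of
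\begin{equation}\label{eq:ode}
\Psi'=c\left(\frac Lz+\frac{\kappa p}{z-1}\right)\Psi.
\end{equation}

The residue at $z=1$ has eigenvalues $0$ and $c\kappa<0$. So every vector in $\ker p$ is the value at $z=1$ of a unique solution holomorphic there. If $p\neq0$, there is one more solution, asymptotic to $(1-z)^{c\kappa}v$. Therefore
\[
A=\lim_{z\to1^-}(1-z)^{-c\kappa}\,\Psi(z)
\]
is a surjection $W\to\im p$, whose kernel corresponds to the solutions holomorphic at $1$. Let $\Psi\mapsto\Psi T$ be the monodromy around $z=1$. It fixes $\ker A$, so
\[
T=1+BA\qquad\text{for a unique }B\colon\im p\to W.
\]
Denote by $A(\lambda,\lambda')$ and $B(\lambda,\lambda')$ the entries of $A$ and $B$ in the bases $\{e_{\lambda'}\}$ and $\{v\}$. We set them equal to zero unless $(\lambda,\lambda')$ is an edge of $\Lambda(\tau)$.

\begin{proposition}\label{prop:AB}
Let $(\lambda,\lambda')$ be an edge of $\Lambda(\tau)$ of content $t$, and write $q^u=e^{2\pi icu}$. The entries of $A$ and $B$ are analytic in $c$ near $c_0$, and
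\begin{align}
A(\lambda,\lambda')&=\Gamma(1-c\kappa)\,w(\lambda,\lambda')\prod_{i\in I}\frac{\Gamma(1+c(t-\ell_i))}{\Gamma(1+c(t-b_{i-1}))},\label{eq:A}\\
A(\lambda,\lambda')B(\lambda,\lambda')&=-\frac{\prod_{i\in I}(1-q^{b_{i-1}-t})}{\prod_{i\in I,\ \ell_i\neq t}(1-q^{\ell_i-t})}.\label{eq:AB}
\end{align}
At $c=c_0$, we have $A(\lambda,\lambda')\neq0$ if and only if $c_0(P-t)<0$, and $B(\lambda,\lambda')\neq0$ if and only if $c_0(P-t)>0$.
\end{proposition}

\begin{proof}
Write $F(z)e_{\lambda'}=\sum_k\psi_kz^k$ and $u_k=(k+c(t-L))\psi_k$. Equation \eqref{eq:ode} gives $u_0=0$ and $u_{k+1}=u_k-c\kappa\,p\psi_k$. So $u_k=a_kv$ for scalars $a_k$, with $a_1=-c\kappa\,w(\lambda,\lambda')$. Since $p$ has rank one, Lemma \ref{lem:W} gives, for $k\geq1$,
\[
\frac{a_{k+1}}{a_k}=\frac{\det(k+c(t-L-\kappa p))}{\det(k+c(t-L))}=\prod_{i\in I}\frac{k+c(t-b_{i-1})}{k+c(t-\ell_i)}.
\]
These are identities of rational functions of $c$. Each $a_k$ is regular at $c_0$, and for large $k$ the factors on the right are regular and non-zero near $c_0$. Also $\psi_k=a_k(v+O(1/k))/k$, and $\sum_{i\in I}(b_{i-1}-\ell_i)=\kappa$. Hence, uniformly for $c$ near $c_0$,
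\[
\lim_{k\to\infty}k^{1+c\kappa}\psi_k=a_1\prod_{i\in I}\frac{\Gamma(1+c(t-\ell_i))}{\Gamma(1+c(t-b_{i-1}))}\;v.
\]
The coefficients of $(1-z)^{c\kappa}$ are asymptotic to $k^{-1-c\kappa}/\Gamma(-c\kappa)$, and \eqref{eq:A} follows. The same estimates show that $\Psi$, and so $T$, is analytic in $c$. As $A$ is surjective, $B$ is analytic too.

The monodromy around $z=0$ is $q^L$. The monodromy along a large circle has the eigenvalues of $q^{L+\kappa p}$, and is conjugate to $Tq^L$. Thus
\[
\prod_{i\in I}\frac{u-q^{b_{i-1}}}{u-q^{\ell_i}}=\frac{\det(u-Tq^L)}{\det(u-q^L)}=1-Aq^L(u-q^L)^{-1}B.
\]
Taking the residue at $u=q^t$, for irrational $c$, gives \eqref{eq:AB}.

It remains to count zeros at $c_0$. The function $\Gamma(1+c(t-u))$, with $c_0u\in\bZ$, has a simple pole at $c_0$ if $c_0(u-t)>0$, and is regular and non-zero otherwise. Let $t=\ell_{i_0}$. For $c_0>0$, the numerator of \eqref{eq:A} has poles for the $i\in I$ with $i<i_0$. The denominator has poles for the $i\in I$ with $2\leq i\leq i_0$, and for $i=1$ if $P>t$. For $c_0<0$, both have poles for the $i\in I$ with $i>i_0$, and the denominator has one for $i=1$ if $P<t$.

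In either case, $A(\lambda,\lambda')$ has a simple zero if $c_0(P-t)>0$, and is non-zero otherwise. Each factor in \eqref{eq:AB} has a simple zero at $c_0$, since $c_0P\in\bZ$ and $P\neq t$ by \eqref{eq:nothole}. So the product $A(\lambda,\lambda')B(\lambda,\lambda')$ has a simple zero, which gives the claim about $B$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $c=c_0$. Let $g_{n-1}$ and $g_n$ be equivariant maps with scalars $g_\lambda$, and let $f_n$ be given by \eqref{eq:fn}. The following are equivalent:
\begin{enumerate}
\item $f_n$ is a polynomial, and $(rf_n)(0)=g_{n-1}$;
\item for all $\lambda\subset\lambda'$ of sizes $n-1$ and $n$,
\begin{equation}\label{eq:relations}
A^\tau(\lambda,\lambda')\,g_{\lambda'}=g_\lambda\,A^\mu(\lambda,\lambda'),\qquad
g_{\lambda'}\,B^\mu(\lambda,\lambda')=B^\tau(\lambda,\lambda')\,g_\lambda.
\end{equation}
\end{enumerate}
\end{proposition}

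\begin{proof}
Fix $\lambda$, and let $f(z)$ and $g$ be the maps $W^\mu_\lambda\to W^\tau_\lambda$ induced by $f_n(0,\dots,0,z)$ and $g_n$. Since $g$ commutes with $L$, we have $f\Psi^\mu=\Psi^\tau g$. The relations \eqref{eq:relations} say that $A^\tau g=g_\lambda A^\mu$ and $gB^\mu=B^\tau g_\lambda$.

Assume (1). Multiplying $f\Psi^\mu=\Psi^\tau g$ by $(1-z)^{-c\kappa}$ and letting $z\to1$ gives the first relation. Since $f$ is single-valued, $T^\tau g=gT^\mu$. Hence $B^\tau g_\lambda A^\mu=gB^\mu A^\mu$, and the second relation follows because $A^\mu$ is surjective.

Assume (2). Then $T^\tau g=gT^\mu$, so $f$ is single-valued. It is holomorphic at $0$ and solves a Fuchsian equation. So it is a rational function, whose only possible finite pole is $z=1$.

Suppose that it has a pole of order $K>0$ there, with leading coefficient $h$. By \eqref{eq:KZn}, $-Kh=c\kappa[p,h]$. As $c\kappa<0$, this forces $h=p^\tau h(1-p^\mu)$. Choose a solution $\psi$ of \eqref{eq:ode} for $\mu$ which is holomorphic at $1$ and has $h\psi(1)\neq0$. Then $f\psi$ has a pole. But $g$ maps $\ker A^\mu$ into $\ker A^\tau$, so $f\psi$ is holomorphic at $1$. This contradiction shows that $f$ is a polynomial.

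This holds for every $\lambda$, so $f_n$ is a polynomial by Lemma \ref{lem:line}. Finally $f(1)A^\mu=A^\tau g=g_\lambda A^\mu$, which gives $(rf_n)(0)=g_{n-1}$.
\end{proof}

\subsection{Oriented graphs}

From now on $c=c_0$. Orient an edge of $\Lambda(\tau)$ of content $t$ \emph{upward}, towards the larger diagram, if $c(P-t)>0$, and \emph{downward} if $c(P-t)<0$. By \eqref{eq:nothole} every edge is oriented. Orient $\Lambda(\mu)$ in the same way, using $P'$. For a subset $S\subset\Lambda(\mu)\cap\Lambda(\tau)$, consider the condition that, for all diagrams $\gamma,\gamma'$,
\begin{equation}\label{eq:rule}
\bigl(\gamma\in S\text{ and }\gamma\to\gamma'\text{ in }\Lambda(\tau)\bigr)\iff\bigl(\gamma'\in S\text{ and }\gamma\to\gamma'\text{ in }\Lambda(\mu)\bigr).
\end{equation}
It is invariant under $(c,\mu,\tau)\mapsto(-c,\tau,\mu)$. Let $S=\{\lambda\mid g_\lambda\neq0\}$. By Proposition \ref{prop:AB}, condition \eqref{eq:rule} says that in each equation \eqref{eq:relations} the two sides are either both zero or both non-zero.

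Assume now that $c>0$. Then an edge of $\Lambda(\tau)$ points upward exactly when its content is less than $P$. So in the $i$-th coordinate all arrows point towards a single value $\sigma_i$, namely the point of the $i$-th interval closest to $\lceil P\rceil$. Let $\sigma\in\Lambda(\tau)$ be the diagram with coordinates $\sigma_i$. Every vertex has a directed path to $\sigma$.

\begin{lemma}\label{lem:graph}
Let $c>0$. A non-empty set $S$ satisfying \eqref{eq:rule} exists if and only if {\rm(C1)} and {\rm(C2)} hold. In that case $S$ is unique, contains $\sigma$, and is infinite.
\end{lemma}

\begin{proof}
Let $S_0$ be the set of vertices of $\Lambda(\mu)$ having a directed path to $\sigma$ in $\Lambda(\mu)$. Suppose that $S\neq\emptyset$ satisfies \eqref{eq:rule}. Reading \eqref{eq:rule} from left to right gives $\sigma\in S$ and $S\subset S_0$. Reading it from right to left gives $S_0\subset S$. So
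\begin{equation}\label{eq:two}
\sigma\in\Lambda(\mu)\qquad\text{and}\qquad S_0\subset\Lambda(\tau).
\end{equation}
Conversely, assume \eqref{eq:two}. Then $S_0$ is a product of intervals $J_i\ni\sigma_i$, on which both orientations point towards $\sigma$. It follows that $S_0$ satisfies \eqref{eq:rule}. We now translate the two conditions in \eqref{eq:two}.

The first says that $\sigma_{i+1}\leq b_i'<\sigma_i$ for all $i\geq1$. Since also $\sigma_{i+1}\leq b_i<\sigma_i$, it implies (C1). So assume (C1). For $b_i'=b_i$ the inequalities are automatic. If $b_i'>b_i$, then $b_i'$ is the content of an edge of $\Lambda(\tau)$ in coordinate $i$. The inequalities hold exactly when this edge points upward, that is, when $P>b_i'$. If $b_i'<b_i$, then $b_i'$ is the content of an edge in coordinate $i+1$, and they hold exactly when $P<b_i'$. Thus $\sigma\in\Lambda(\mu)$ is equivalent to (C1) together with the condition on $c(P-b_i')$ in (C2).

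Assume this. The intervals $J_i$ can leave those of $\Lambda(\tau)$ in only two ways.
\begin{itemize}
\item If $b_i'>b_i$, then $P>b_i$ and $\sigma_{i+1}=b_i$. The interval $J_{i+1}$ contains $b_i+1$ exactly when the edge of $\Lambda(\mu)$ of content $b_i$ points downward, that is, when $P'<b_i$.
\item If $b_i'<b_i$, then $P<b_i$ and $\sigma_i=b_i+1$. The interval $J_i$ contains $b_i$ exactly when $P'>b_i$.
\end{itemize}
In both cases $b_i$ is a hole of $\mu$, so $P'\neq b_i$. Thus $S_0\subset\Lambda(\tau)$ is equivalent to the condition on $c(P'-b_i)$ in (C2).

Finally, assume (C1) and (C2). If no bead moves down, then $P'\leq P\leq\sigma_1$. Otherwise $P'<b_i\leq b_1<\sigma_1$ for some $i$. In both cases the edges of $\Lambda(\mu)$ of content at least $\sigma_1$ point downward, so $J_1$ is unbounded.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} for $c\in\bZ$]
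By \eqref{eq:transpose} and the beginning of this section, we may assume $c=c_0>0$ and $c\nu\in\bZ$.

\emph{Necessity.} Let $\phi\neq0$ be a solution. Put $g_n=\phi^{(n)}(0)$ and $S=\{\lambda\mid g_\lambda\neq0\}$. Some $\phi^{(n)}$ is non-zero, so $S\neq\emptyset$ by Lemma \ref{lem:constant}. The same lemma shows that $\phi^{(n)}$ is the series \eqref{eq:fn}.

For those $n$ with $c\kappa<0$, Proposition \ref{prop:criterion} gives \eqref{eq:rule} for the edges between sizes $n-1$ and $n$. For the other $n$, apply it to the transposed solution, which has parameter $-c$ and the same set $S$. So \eqref{eq:rule} holds for all edges. By Lemma \ref{lem:graph}, conditions (C1) and (C2) hold, and $g_\sigma\neq0$. Hence the linear functional $\phi\mapsto g_\sigma$ is injective, and the dimension is at most one.

\emph{Sufficiency.} Assume (C1) and (C2), and let $S$ be given by Lemma \ref{lem:graph}. Choose embeddings as in Lemma \ref{lem:gauge}. We look for scalars $g_\lambda$, non-zero exactly on $S$, which satisfy \eqref{eq:relations} for all $n>\nu+1$. These are the $n$ with $c\kappa<0$.

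By \eqref{eq:rule}, the equations for an edge not contained in $S$ read $0=0$. An edge contained in $S$ has the same orientation in both graphs. It gives exactly one non-trivial equation, of the form $g_{\lambda'}=\rho\,g_\lambda$ with $\rho\neq0$.

In \eqref{eq:A} and \eqref{eq:AB} we may let $i$ run over all indices up to any large bound, because $\ell_i=b_{i-1}$ for $i\notin I$. The factors involving $\ell_i$, $\kappa$ and $w$ then cancel in the ratios for $\mu$ and $\tau$. Let $t$ be the content of the edge, and let $c$ vary again. We find that $\rho$ is the limit, as $c\to c_0$, of
\[
\prod_{j\geq0}\frac{\Gamma(1+c(t-b_j))}{\Gamma(1+c(t-b_j'))}
\qquad\text{or}\qquad
\prod_{j\geq0}\frac{\Gamma(1+c(t-b_j))\,(1-q^{b_j-t})}{\Gamma(1+c(t-b_j'))\,(1-q^{b_j'-t})},
\]
according as the edge points downward or upward. The orientation depends only on $t$. Hence $\rho=\rho(t)$ \emph{depends only on the content}. Put $\rho(t)=1$ for the contents which do not occur, and define
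\[
g_\lambda=\prod_{\square\in\lambda}\rho(\ct(\square))\quad\text{for }\lambda\in S,\qquad g_\lambda=0\quad\text{otherwise}.
\]
These scalars satisfy \eqref{eq:relations}.

By Proposition \ref{prop:criterion}, the series $f_n$ are polynomials for $n>\nu+1$, and $(rf_n)(0)=g_{n-1}$. By Lemma \ref{lem:constant}, $rf_n=f_{n-1}$. Since $S$ is infinite, these polynomials are not all zero. Proposition \ref{prop:reconstruct} now gives a non-zero morphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lines}]
The lines in (1) lie in $\ttB_{\mu,\tau}$ by \cite{EA}, and those in (2) by Theorem \ref{thm:classical}. Take a point of $\ttB_{\mu,\tau}$ on none of them. It is resonant, by Theorem \ref{thm:classical}(1). If $c$ were neither an integer nor exceptional, the proof of Theorem \ref{thm:main} would place the point on a line of type (1). So $c\in\bQ$ and $\den(c)\leq\max(|\mu|,|\tau|)$. Since $c\neq0$, resonance implies $\nu\in\bQ$, and there are only countably many such points.
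\end{proof}

\end{document}
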